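\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\e}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Density-1 under- and over-independence]{A short proof of density-1 under- and over-independence in weakly mixing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Adams, Bergelson and Sun \cite{ABS}. Let $(X,\cB,\mu,T)$ be a nontrivial invertible weakly mixing system, and let $p_{1},\dots,p_{d}$ be non-constant integer-valued polynomials with non-constant pairwise differences. The theorem has two parts:
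\begin{itemize}
\item (Under-independence) Some $A\in\cB$ satisfies
$$\mu(A\cap T^{p_{1}(n)}A\cap\dots\cap T^{p_{d}(n)}A)<\mu(A)^{d+1}$$
for all $n$ in a set of density 1.
\item (Over-independence) The same holds with the inequality reversed.
\end{itemize}
We obtain both parts from one construction, in which a set of measure $1/2$ is repeatedly overwritten by periodic words on thin slices of a tower. The construction also shows that $A$ need not depend on $d$ or on the polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\cB,\mu,T)$ be an invertible probability measure preserving system. The classical mixing properties say that a set $A\in\cB$ becomes independent of its distant images. The correlations $\mu(A\cap T^{n}A)$ tend to $\mu(A)^{2}$ if $T$ is \emph{mixing}, and they do so along a set of density 1 if $T$ is \emph{weakly mixing}. Here the \emph{density} of $E\subseteq\N=\{1,2,\dots\}$ is $\lim_{N\to\infty}|E\cap[1,N]|/N$. These definitions say nothing about the side from which the limit is approached, and Bergelson \cite{BI} raised the following problem.

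\begin{ques}
Must a mixing system contain a set $A$ for which $\mu(A\cap T^{n}A)-\mu(A)^{2}$ is negative at every $n\neq 0$? Must it contain one for which this difference is always positive?
\end{ques}

As in \cite{ABS}, such sets are called under-independent (UI) and over-independent (OI), respectively. The two halves of the question have different answers:
\begin{itemize}
\item Boshernitzan, Frantzikinakis and Wierdl \cite{BFW} found a mixing system without UI sets, and another one with sets of both kinds;
\item Adams \cite{Adams} independently constructed mixing systems without UI sets, and proved that OI sets exist in every mixing system.
\end{itemize}

\subsection{Density-1 UI and OI sets in weakly mixing systems}

The asymmetry disappears once a set of times of density 0 may be ignored, even for multiple correlations along polynomials. Call a family $p_{1},\dots,p_{d}$ of integer-valued polynomials \emph{admissible} if all $p_{i}$ and all $p_{i}-p_{j}$ with $i\neq j$ are non-constant. The limit of the correlations is given by Bergelson's polynomial ergodic theorem.

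\begin{thm}[\cite{BPet}]\label{thm:pet}
Suppose that $(X,\cB,\mu,T)$ is invertible and weakly mixing and that $p_{1},\dots,p_{d}$ is admissible. For all $A\in\cB$ and $\e>0$, the set
$$\bigl\{n\in\N\colon|\mu(A\cap T^{p_{1}(n)}A\cap\dots\cap T^{p_{d}(n)}A)-\mu(A)^{d+1}|>\e\bigr\}$$
has density 0.
\end{thm}

Adams, Bergelson and Sun \cite[Theorem 1.4]{ABS} showed that this limit can be approached from either side. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Density-1 UI and OI sets]\label{thm:main}
Suppose that $(X,\cB,\mu,T)$ is invertible, weakly mixing and nontrivial,\footnote{That is, some set has measure strictly between 0 and 1. This assumption is plainly necessary, and it is tacit in \cite{ABS}. It makes $\mu$ atomless: an atom $U$ has $\mu(U\cap T^{n}U)\in\{0,\mu(U)\}$ for all $n$, so weak mixing would force $\mu(U)=1$.} and that $p_{1},\dots,p_{d}$ is admissible. Then

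(i) for some $A\in\cB$, the inequality
$$\mu(A\cap T^{p_{1}(n)}A\cap\dots\cap T^{p_{d}(n)}A)<\mu(A)^{d+1}$$
holds on a set of $n\in\N$ of density 1;

(ii) for some $A\in\cB$, the inequality
$$\mu(A\cap T^{p_{1}(n)}A\cap\dots\cap T^{p_{d}(n)}A)>\mu(A)^{d+1}$$
holds on a set of $n\in\N$ of density 1.
\end{thm}

The proof gives slightly more.

\begin{cor}\label{cor:all}
In each part of Theorem \ref{thm:main}, a single set $A$ of measure $1/2$ works for all $d$ and all admissible families.
\end{cor}

\subsection{The method and its relation to earlier work}

In \cite{ABS} the two parts are proved separately, and in both $A$ is a union of disjoint pieces added one at a time. For Part (i) one must then bound the interactions between the pieces from above. This leads to an induction on nine sequences subject to six conditions, supported by a uniformity lemma for towers and a uniform version of Theorem \ref{thm:pet}.

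We keep the measure equal to $1/2$ throughout, and \emph{overwrite} the set on a thin slice of a tower. Up to a boundary error, the new correlations are a convex combination of the old ones and those of the pattern written on the slice, so there are no interactions to estimate. The pattern determines the sign. For Part (ii) it is all or nothing, and for Part (i) it is a random half of the residue classes modulo $q$. Apart from Theorem \ref{thm:pet}, on which \cite{ABS} also relies, the only ergodic theory needed is the Kakutani skyscraper over a set of positive measure.

Several ingredients are borrowed. The use of steps of size about $k^{-2}$, so that one uncontrolled step is outweighed by all the later ones, is due to Adams \cite[Theorem 3.1]{Adams}. Slowly growing periods that divide one another, and the counting of roots of polynomials to control the exceptional times, come from \cite[Section 3]{ABS}. Writing words along the columns of a tower is a standard technique, and Lemma \ref{lem:write} is an elementary instance of a known convexity phenomenon; compare Ab\'ert and Weiss \cite[Theorems 3 and 4]{AW}. The sign in Part (i) comes from the classical negative correlation of sampling without replacement.

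\subsection{Organization of the paper}
Section \ref{sec:patterns} contains two lemmas, one on overwriting and one supplying the patterns. Theorem \ref{thm:main} and Corollary \ref{cor:all} are deduced in Section \ref{sec:proof}.

\section{Under- and over-independent patterns}\label{sec:patterns}

Fix a system and polynomials as in Theorem \ref{thm:main}, and put $p_{0}=0$. For a set $A$ of measure $1/2$, write
$$I_{n}(A)=\bigcap_{i=0}^{d}T^{p_{i}(n)}A,\qquad D_{n}(A)=\mu(I_{n}(A))-2^{-d-1}.$$
Our task is to control the sign of $D_{n}(A)$. Since $T$ preserves $\mu$,
\begin{equation}\label{eq:lip}
|D_{n}(A)-D_{n}(A')|\leq(d+1)\,\mu(A\triangle A').
\end{equation}

A \emph{pattern} is a finite nonempty family $\cS$ of subsets of $\Z$, closed under translations, exactly half of whose members contain $0$. Let $\rho_{n}(\cS)$ be the proportion of $S\in\cS$ that contain all of $p_{0}(n),\dots,p_{d}(n)$, and write
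$$D_{n}(\cS)=\rho_{n}(\cS)-2^{-d-1}.$$
Translations permute $\cS$. So for every $j\in\Z$, half of the members of $\cS$ contain $j$, and a proportion $\rho_{n}(\cS)$ of them contain all of $j+p_{0}(n),\dots,j+p_{d}(n)$.

\begin{lem}[Overwriting]\label{lem:write}
Let $\mu(A)=1/2$, let $\cS$ be a pattern, and let $0<\delta<1$, $\e>0$ and $N\in\N$. There is a set $A'$ with $\mu(A')=1/2$ and $\mu(A\triangle A')\leq\delta$ such that
$$|D_{n}(A')-(1-\delta)D_{n}(A)-\delta D_{n}(\cS)|\leq\e\qquad(1\leq n\leq N).$$
\end{lem}

\begin{proof}
Take $M\in\N$ with $|p_{i}(n)|\leq M$ for all $i$ and all $1\leq n\leq N$, and a set $F$ with $0<\mu(F)<\e/(2M)$. Divide $F$ into countably many sets $B$ according to the first return time $h$ of $x$ to $F$ under $T^{-1}$ and the word $(\mathbf{1}_{A}(T^{-j}x))_{0\leq j<h}$. Since $T$ is ergodic, the \emph{levels} $T^{-j}B$, $0\leq j<h=h(B)$, partition $X$ up to a null set.

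As $\mu$ is atomless, we can cut each $B$ into a piece $B_{*}$ of measure $(1-\delta)\mu(B)$ and pieces $B_{S}$, $S\in\cS$, of measure $\delta\mu(B)/|\cS|$ each. Define $A'$ by declaring, for $x\in B$ and $0\leq j<h$, that
$$T^{-j}x\in A'\iff
\begin{cases}
T^{-j}x\in A&\text{if }x\in B_{*},\\
j\in S&\text{if }x\in B_{S}.
\end{cases}$$
On every level $L$ we have
$$\mu(L\cap A')=(1-\delta)\mu(L\cap A)+\tfrac{\delta}{2}\mu(L),\qquad\mu(L\cap(A\triangle A'))\leq\delta\mu(L).$$
Summing over $L$ gives $\mu(A')=1/2$ and $\mu(A\triangle A')\leq\delta$.

Now let $1\leq n\leq N$, and consider a level $L=T^{-j}B$ with $M\leq j<h-M$. All the indices $j+p_{i}(n)$ lie in $[0,h)$, and $T^{-j}x\in I_{n}(A')$ if and only if $T^{-(j+p_{i}(n))}x\in A'$ for all $i$. For $x\in B_{S}$, this says that $S$ contains every $j+p_{i}(n)$. For $x\in B_{*}$, it says that $T^{-j}x\in I_{n}(A)$, a condition which holds for all $x\in B$ or for none. Therefore
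\begin{equation}\label{eq:level}
\mu(L\cap I_{n}(A'))=(1-\delta)\,\mu(L\cap I_{n}(A))+\delta\rho_{n}(\cS)\,\mu(L).
\end{equation}
The remaining levels have total measure at most $2M\mu(F)<\e$, and on each of them both sides of \eqref{eq:level} lie in $[0,\mu(L)]$. Summing over all levels and subtracting $2^{-d-1}$ from both sides proves the lemma.
\end{proof}

The next lemma is the only place where the two parts of the theorem differ. Put $c=2^{-d-2}$.

\begin{lem}[Patterns of either sign]\label{lem:sign}
Let $\sigma\in\{-1,1\}$. There are patterns $\cS_{1},\cS_{2},\dots$ and sets $\N\supseteq Z_{1}\supseteq Z_{2}\supseteq\cdots$, with densities $z_{k}\to0$, such that
$$\sigma D_{n}(\cS_{k})\geq\frac{c}{\sqrt{k}}\qquad(n\in\N\setminus Z_{k}).$$
\end{lem}

\begin{proof}
For $\sigma=1$, take $\cS_{k}=\{\emptyset,\Z\}$ and $Z_{k}=\emptyset$. Then $D_{n}(\cS_{k})=\frac12-2^{-d-1}\geq c$.

For $\sigma=-1$, let $q_{k}$ be the largest factorial not exceeding $2\sqrt{k}$. It is even and divides $q_{k+1}$. Let $\cS_{k}$ consist of all unions of exactly $q_{k}/2$ residue classes modulo $q_{k}$. Let $P\in\Z[x]$ be a nonzero integer multiple of $\prod_{0\leq i<j\leq d}(p_{i}-p_{j})$, and put
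$$Z_{k}=\{n\in\N\colon q_{k}\mid P(n)\}.$$
These sets are periodic and decreasing. If a prime $\ell$ does not divide the leading coefficient of $P$, then $P$ has at most $\deg P$ roots modulo $\ell$. For large $k$ we have $\ell\mid q_{k}$, and hence $z_{k}\leq(\deg P)/\ell$. Since $\ell$ can be arbitrarily large, $z_{k}\to0$.

If $n\notin Z_{k}$, then $p_{0}(n),\dots,p_{d}(n)$ are distinct modulo $q=q_{k}$. If $d+1>q/2$, then $\rho_{n}(\cS_{k})=0$. Otherwise
$$\rho_{n}(\cS_{k})=\prod_{i=0}^{d}\frac{q/2-i}{q-i}=2^{-d-1}\prod_{i=1}^{d}\Bigl(1-\frac{i}{q-i}\Bigr)\leq2^{-d-1}\Bigl(1-\frac{1}{q}\Bigr).$$
In both cases $D_{n}(\cS_{k})\leq-2^{-d-1}/q\leq-c/\sqrt{k}$.
\end{proof}

\section{Existence of density-1 UI and OI sets}\label{sec:proof}

To prove Theorem \ref{thm:main}, take $\sigma=-1$ for Part (i) and $\sigma=1$ for Part (ii), and let $\cS_{k},Z_{k},z_{k}$ be as in Lemma \ref{lem:sign}. We need a set $A$ of measure $1/2$ such that $\sigma D_{n}(A)>0$ on a set of density 1.

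\subsection{Construction of the set}

Start with $N_{1}=1$ and any set $A_{1}$ of measure $1/2$. Let $k\geq2$, and suppose that $N_{k-1}$ and a set $A_{k-1}$ of measure $1/2$ have been chosen. By Theorem \ref{thm:pet}, the set
$$E_{k}=Z_{k}\cup\{n\in\N\colon|D_{n}(A_{k-1})|>k^{-2}\}$$
has density $z_{k}$. Choose $N_{k}>N_{k-1}$ such that
\begin{equation}\label{eq:bad}
|E_{k}\cap[1,N]|\leq(z_{k}+1/k)N\qquad(N\geq N_{k}).
\end{equation}
Lemma \ref{lem:write} gives a set $A_{k}$ of measure $1/2$ with $\mu(A_{k-1}\triangle A_{k})\leq k^{-2}$ and
\begin{equation}\label{eq:step}
|D_{n}(A_{k})-(1-k^{-2})D_{n}(A_{k-1})-k^{-2}D_{n}(\cS_{k})|\leq k^{-3}\qquad(1\leq n\leq N_{k}).
\end{equation}
Let $A=\limsup_{k}A_{k}$. Then $\mu(A\triangle A_{k})\leq\sum_{j>k}j^{-2}\to0$. Thus $\mu(A)=1/2$, and by \eqref{eq:lip}, $D_{n}(A_{k})\to D_{n}(A)$ for each $n$.

\subsection{End of the proof}\label{sec:end}

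Let $k\geq2$, and let $1\leq n\leq N_{k+1}$ with $n\notin E_{k}$. By the definition of $E_{k}$ and \eqref{eq:lip},
$$|D_{n}(A_{k})|\leq|D_{n}(A_{k-1})|+(d+1)k^{-2}\leq(d+2)k^{-2}.$$
For every $j>k$ we have $n\leq N_{j}$ and $n\notin Z_{j}$, so \eqref{eq:step} and Lemma \ref{lem:sign} give
$$\sigma D_{n}(A_{j})\geq(1-j^{-2})\,\sigma D_{n}(A_{j-1})+cj^{-5/2}-j^{-3}.$$
Multiplying by $\frac{j}{j+1}\in[\frac12,1]$, we obtain
$$\frac{j}{j+1}\,\sigma D_{n}(A_{j})-\frac{j-1}{j}\,\sigma D_{n}(A_{j-1})\geq\frac{c}{2j^{5/2}}-\frac{1}{j^{3}}.$$
The left side telescopes when summed over $j>k$, and so
$$\sigma D_{n}(A)\geq-\frac{d+2}{k^{2}}+\sum_{j>k}\Bigl(\frac{c}{2j^{5/2}}-\frac{1}{j^{3}}\Bigr)\geq\frac{c}{3(k+1)^{3/2}}-\frac{d+3}{k^{2}}.$$
This is positive once $k$ exceeds a constant depending only on $d$.

Given a large $N$, choose $k$ with $N_{k}\leq N<N_{k+1}$. We have just shown that every $n\in[1,N]$ with $\sigma D_{n}(A)\leq0$ belongs to $E_{k}$. By \eqref{eq:bad}, the proportion of such $n$ is at most $z_{k}+1/k$, which tends to $0$ as $N\to\infty$. Both parts of Theorem \ref{thm:main} follow. \qed

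\begin{proof}[Proof of Corollary \ref{cor:all}]
The patterns $\cS_{k}$ do not depend on $d$ or on the polynomials. In Lemma \ref{lem:write}, the polynomials enter the construction of $A'$ only through the bound $M$, so one set $A'$ serves any finite number of families. Enumerate the countably many admissible families, and at step $k$ choose $N_{k}$ and $A_{k}$ so that \eqref{eq:bad} and \eqref{eq:step} hold for each of the first $k$ of them. Section \ref{sec:end} needs these inequalities only for large $k$, so it applies to every family.
\end{proof}

\begin{rem}
For $\sigma=1$, the only property of $p_{1},\dots,p_{d}$ that we used is the conclusion of Theorem \ref{thm:pet}. The proof therefore also covers the extension of Part (ii), noted in \cite{ABS}, to arbitrary integer sequences with that property.
\end{rem}

\end{document}
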